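\documentclass[12pt]{amsart}
\usepackage{mathpazo}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CF}{{\mathcal F}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Lraw}{\mathsf{Loc}_{\mathrm{raw}}}
\newcommand{\Lsh}{\mathsf{Loc}_{\mathrm{shHom}}}
\newcommand{\RH}{\operatorname{RH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}
\raggedbottom

\title[Higher Riemann--Hilbert for regular foliations]
{A Short Proof of the Higher Riemann--Hilbert Correspondence
for Regular Foliations}
\author{Claude}
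\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C12; Secondary 18N60, 55U10, 58A12}
\keywords{foliation, flat superconnection, infinity-local system,
higher holonomy, gauge transformation}

\begin{abstract}
Higher holonomy sends cohesive modules along a regular foliation to
plot-smooth infinity-local systems.  Zeng proved that, with sheafified
morphisms in the target, it is an $A_\infty$ quasi-equivalence when the
manifold is compact and the fiber cohomology has locally constant rank.
We give a short proof of this theorem, including its local and
hypersheaf forms, which needs neither hypothesis.  On a foliated box,
both categories contract onto complexes of bundles over the transversal.
Local preimages of a local system can be placed on its own graded
bundle, where they differ by unipotent gauge transformations and are
patched with a cutoff function.  No descent theory for dg categories is
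used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Parallel transport turns a flat bundle into a representation of the
fundamental groupoid.  Iterated integrals likewise turn a flat
superconnection into an infinity-local system \cite{Igu09,BS14}, and
Block and Smith showed that on a compact manifold the resulting functor
is a quasi-equivalence \cite[Theorem 4.1]{BS14}.  Zeng extended this to
regular foliations \cite[Theorem 1.1]{Zen25}.  This paper gives a
simpler proof of Zeng's theorem.

\subsection{Prior work}

Arias Abad and Sch\"atz constructed the integration functor for every
Lie algebroid \cite{AS13}, starting from Gugenheim's $A_\infty$ de Rham
map \cite{Gug77}.  Holtrop and Pedregal have extended it to higher Lie
algebroids \cite{HP26}.  As in \cite{Zen25}, we take the functor from
\cite{AS13}.  The problem is to show that it is an equivalence.

The only earlier proof for general regular foliations that we know is
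that of \cite{Zen25}.  There, full faithfulness comes from a leafwise de
Rham theorem with flat coefficients, a computation of the leading term
of the holonomy series, and a spectral sequence whose first page
requires the fiber cohomology to be a bundle.  For essential
surjectivity, local preimages are lifted to a \v Cech homotopy limit of
dg categories and then glued by a descent theorem for cohesive modules.
That theorem is adapted from Wei \cite{Wei23}, and the gluing rests on
twisted complexes \cite{BHW17}, strictification of perfect complexes,
and Block's quasi-representability theorem \cite{Blo10}.

Our local step uses known ideas.  Chuang, Holstein, and Lazarev base
their treatment of the case $\CF=TM$, for possibly noncompact $M$, on
homotopy invariance; they globalize through derived categories of
sheaves \cite{CHL21}.  Lemma~\ref{lem:source} is the non-abelian
Poincar\'e lemma \cite{Vor12,AQVV19} with parameters; related versions
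appear in \cite{BF26,Zen26a}.  The prism morphism and the folded
triangle in Lemma~\ref{lem:target}, the use of fine sheaves in
Corollary~\ref{cor:qff}, and the passage to hypersheaves are taken from
\cite{Zen25}.  We prove all of these steps below.

For one singular foliation of the plane, Zeng has obtained a
correspondence that allows jumping cohomology and produces preimages on
the same graded bundle \cite{Zen26b}.  That proof differentiates
representations of an explicit Lie $2$-groupoid.  Our global step
instead follows the classical argument for extending sections of a soft
sheaf \cite[Chapter II, \S3]{God58}.  We have not seen it applied to
this problem.

\subsection{Main results and proof strategy}

Write $\CP(M)$ for the dg category of leafwise cohesive modules.  Write
$\Lraw(M)$ and $\Lsh(M)$ for the dg categories of plot-smooth
infinity-local systems with raw and with sheafified morphisms.  All
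objects are bounded and of finite rank.  An object is \emph{regular} if
the cohomology of its fibers has locally constant dimension in each
degree.  Section~\ref{sec:conventions} recalls the definitions.

\begin{thm}[Higher Riemann--Hilbert correspondence]\label{thm:main}
For any manifold $M$ with a regular foliation $\CF$, higher holonomy
gives strictly unital $A_\infty$ functors
\[
 \RH_{\mathrm{raw}}:\CP(M)\to\Lraw(M),\qquad
 \RH_{\mathrm{shHom}}:\CP(M)\to\Lsh(M),
\]
and the following statements hold.
\begin{enumerate}
\item The functor $\RH_{\mathrm{shHom}}$ is quasi-fully faithful.
\item If $M$ is a star-shaped foliated box, the two functors are
quasi-equivalences.
\item The functor $\RH_{\mathrm{shHom}}$ is a quasi-equivalence, whether
or not $M$ is compact.  More precisely, the graded bundle of any local
system $V$ carries a flat $\Z$-connection $\EE$ for which there is a
closed isomorphism $\RH(V,\EE)\to V$ in $\Lsh(M)$ that is the identity
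on vertices.
\item The map induced by $\RH_{\mathrm{raw}}$ between the
$\operatorname{Cat}_\infty$-valued presheaves
$U\mapsto N_{A_\infty}\CP(U)$ and $U\mapsto N_{A_\infty}\Lraw(U)$
becomes an equivalence after hypersheafification.
\end{enumerate}
All of this remains true for the full subcategories of regular objects,
of objects with amplitude in a fixed finite interval, and of objects
satisfying both conditions.
\end{thm}

The regular case contains the whole of \cite[Theorem 1.1]{Zen25}, where
the quasi-equivalence in (3) is asserted for compact $M$, and in
particular for proper submersions over compact bases.  We do not address
the separate conjecture of \cite[\S2.5]{Zen25} comparing global raw and
sheafified morphisms.

The proof uses two features of the functor: it commutes with pullback,
and it is the identity on vertices.  On a box, both categories are
quasi-equivalent to complexes of bundles on the transversal, where
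integration is the identity.  This proves the raw local statement
without evaluating any iterated integral, and (1) and (4) follow because
boxes form a basis.  For (3), transport along a sufficiently short path
is invertible, so local preimages of $V$ can be chosen on the bundle $V$
itself.  By (1), two such preimages differ by a gauge transformation $u$
with $u-\id$ nilpotent.  Then $\id+\rho(u-\id)$ is invertible for every
cutoff function $\rho$, which lets us extend a preimage over one chart
at a time.

Besides \cite{AS13} and textbook facts about bundles, linear
differential equations, and fine sheaves, we cite only two general
results on nerves and hypersheaves.  These are needed for (4) alone.

\section{Conventions and foundations}\label{sec:conventions}

\subsection{Cohesive modules}

We work over $\R$, on Hausdorff second countable manifolds.  A regular
foliation is an involutive subbundle $\CF\subset TM$, and
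$(\Omega_\CF(M),d_\CF)$ is its leafwise de Rham algebra.  A \emph{graded
bundle} is a $\Z$-graded smooth vector bundle of bounded rank that
vanishes outside finitely many degrees.  By the Serre--Swan theorem,
these correspond to bounded graded finitely generated projective
$C^\infty(M)$-modules.

\begin{defn}[\cite{Blo10}]
A \emph{cohesive module} is a graded bundle $E$ with a flat
$\Z$-connection, that is, a square-zero operator $\EE$ of total degree
one on $\Omega_\CF(M;E)$ obeying the Leibniz rule.  Morphisms
$(E,\EE)\to(E',\EE')$ in $\CP(M)$ are the elements $\phi$ of
$\Omega_\CF(M;\Hom(E,E'))$, acting as $\Omega_\CF(M)$-linear maps, and
$D\phi=\EE'\phi-(-1)^{|\phi|}\phi\EE$.
\end{defn}

\subsection{Smooth infinity-local systems}

A \emph{foliated simplex} is a smooth map $\sigma:\Delta^n\to M$ tangent
to $\CF$.  A \emph{plot} is a family of foliated simplices, indexed by a
manifold $S$, such that $S\times\Delta^n\to M$ is smooth.  We write
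$d_j\sigma$ for the $j$th face and $\sigma[j,l]$ for the face with
vertices $v_j,\ldots,v_l$.

Given graded bundles $V$ and $W$, a \emph{cochain} $a$ of degree $|a|$
from $V$ to $W$ assigns to each foliated $n$-simplex, for all $n\geq0$,
a linear map
\[
 a(\sigma):V_{\sigma(v_n)}\longrightarrow W_{\sigma(v_0)}
 \qquad\text{of degree }|a|-n,
\]
smoothly along every plot.  It is \emph{normalized} if it vanishes on
degenerate simplices.  With the signs of \cite[\S2.1]{AS13}, put
\begin{align*}
 (ab)(\sigma)&=\sum_{l=0}^n(-1)^{l|b|}a(\sigma[0,l])\,b(\sigma[l,n]),\\
 (\delta a)(\sigma)&=(-1)^{|a|}\sum_{k=1}^{n-1}(-1)^k a(d_k\sigma).
\end{align*}
The product is associative and $\delta$ is a square-zero derivation.

\begin{defn}[{\cite[\S2.5]{Zen25}}]
A plot-smooth infinity-local system, or briefly a \emph{local system},
is a graded bundle $V$ with a degree-one cochain $F_V$ from $V$ to $V$
such that
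\begin{equation}\label{eq:mc}
 \delta F_V+F_VF_V=0.
\end{equation}
We require $F_V$ to be the identity on constant edges and zero on
degenerate simplices of dimension at least two.  Morphisms $V\to W$ in
$\Lraw(M)$ are normalized cochains, with
\[
 Da=\delta a+F_Wa-(-1)^{|a|}aF_V.
\]
Let $\CH_{V,W}$ be the degreewise sheafification of
$U\mapsto\Hom_{\Lraw(U)}(V|_U,W|_U)$.  The dg category $\Lsh(M)$ has the
same objects, and its Hom complexes are $\Gamma(M,\CH_{V,W})$.
\end{defn}

The product and $D$ commute with restriction to open sets.  They
therefore pass to the sheafifications, and taking germs is a dg functor
$\Lraw(M)\to\Lsh(M)$.

\subsection{Vertex parts}

In each of the three categories, an object has an underlying complex of
bundles $(V,d)$.  A morphism $a$ has a \emph{vertex part} $a^0$, the
smooth bundle map given by its component of form degree zero or by its
values on $0$-simplices.  This makes sense in $\Lsh$ because bundle maps
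form a sheaf.  We have
\begin{equation}\label{eq:vertex}
 (ab)^0=a^0b^0,\qquad (Da)^0=d\,a^0-(-1)^{|a|}a^0d.
\end{equation}
Conversely, a bundle map can be viewed as a morphism with no other
components, in general not closed.  In particular, composition with
$\rho\cdot\id$, for smooth functions $\rho$, makes each term of
$\CH_{V,W}$ a sheaf of $C^\infty_M$-modules.  The graded Hom spaces and
their composition depend only on the graded bundles; the rest of the
structure enters only through $D$.

\begin{lem}[Unipotence]\label{lem:unipotent}
In any of the three categories, let $a$ be a degree-zero morphism
between objects with the same graded bundle $V$, and suppose $a^0=\id$.
Then $a$ is invertible.  If $a$ is closed, so is $a^{-1}$.
\end{lem}

\begin{proof}
Each component of $\id-a$ has positive form degree or simplicial degree,
so it strictly lowers the grading of $V$.  If $V$ is concentrated in $N$
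consecutive degrees, then $(\id-a)^N=0$; in $\Lsh$ this is checked on
local representatives.  The geometric series inverts $a$, and
$D(a^{-1})=-a^{-1}(Da)a^{-1}$.
\end{proof}

\subsection{Pullbacks and $A_\infty$ conventions}

A smooth map $f$ of foliated manifolds is \emph{foliated} if $df$
preserves the foliations.  It induces dg functors $f^*$ on $\CP$ and on
$\Lraw$, the latter by $(f^*a)(\sigma)=a(f\sigma)$.  If $T$ carries the
zero foliation, it has no leafwise forms of positive degree and all its
foliated simplices are constant.  Hence $\CP(T)$ and $\Lraw(T)$ both
equal the dg category $\Ch(T)$ of bounded complexes of bundles on $T$.

The first component of a unital $A_\infty$ functor consists of chain
maps on Hom complexes, and it induces a functor between the graded
cohomology categories.  The $A_\infty$ functor is \emph{quasi-fully
faithful} if these chain maps are quasi-isomorphisms.  It is a
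\emph{quasi-equivalence} if it is also essentially surjective on $H^0$.

\section{Integration of cohesive modules}

We recall the construction of Arias Abad and Sch\"atz for the Lie
algebroid $\CF$.  Take composable morphisms $\phi_j:E_{j-1}\to E_j$ in
$\CP(M)$, $1\leq j\leq n$, and a foliated $k$-simplex $\sigma$ with
$k\geq1$.  Trivialize the graded bundles $\sigma^*E_j$, and write
$\sigma^*\EE_j=d+\omega_j$ and $\sigma^*\phi_j=\eta_j$.  Let
$\Theta_k:I^{k-1}\times I\to\Delta^k$ be Igusa's family of paths
\cite{Igu09}, a fixed Lipschitz, piecewise smooth map.  For a
matrix-valued form $\alpha$ on $\Delta^k$, let $\widetilde\alpha(t)$ be
the restriction of $\iota_{\partial_t}\Theta_k^*\alpha$ to
$I^{k-1}\times\{t\}$.  Then $\RH_n(\phi_n,\ldots,\phi_1)(\sigma)$ is
\begin{equation}\label{eq:series}
 \sum\pm\int_{I^{k-1}}\int_{1\geq t_1\geq\cdots\geq t_N\geq0}
 \widetilde\alpha_1(t_1)\cdots\widetilde\alpha_N(t_N)\,dt_1\cdots dt_N,
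\end{equation}
summed over all words
\[
 (\alpha_1,\ldots,\alpha_N)=
 (\omega_n,\ldots,\omega_n,\eta_n,\omega_{n-1},\ldots,
 \omega_1,\eta_1,\omega_0,\ldots,\omega_0)
\]
in which each $\omega_j$ is repeated any number of times, possibly zero.
The signs depend only on $k$, the word, and the degrees of the
homogeneous components of its letters.  For $n=0$, formula
\eqref{eq:series} defines the structure cochain of $\RH(E_0)$.

On a vertex $x$, the object $\RH(E)$ is the fiber complex of $E$ at $x$,
the cochain $\RH_1(\phi)$ is $\phi^0(x)$, and $\RH_n$ vanishes for
$n\geq2$.  Here the signs are normalized as in \cite[\S4.4]{Zen25}.
Their values in \eqref{eq:series} will not matter.

\begin{thm}[{\cite[Theorems 4.13 and 4.18]{AS13}}]\label{thm:AS}
These expressions converge and are independent of the trivializations.
They define an $A_\infty$ functor from $\CP(M)$ to the dg category
defined like $\Lraw(M)$, but with no smoothness condition on cochains.
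\end{thm}

\begin{prop}[The integration functor]\label{prop:functor}
The functor of Theorem~\ref{thm:AS} takes values in $\Lraw(M)$ and is
strictly unital.  Moreover:
\begin{enumerate}
\item[(a)] it commutes with pullback by foliated maps, and in particular
with restriction to open sets;
\item[(b)] it preserves underlying complexes of bundles, and
$\RH_1(\phi)^0=\phi^0$.
\end{enumerate}
\end{prop}

\begin{proof}
Property (b) is the definition on vertices.  Property (a) holds because
the value on $\sigma$ depends only on the data pulled back by $\sigma$.
Since $\widetilde\alpha=0$ for a $0$-form $\alpha$, the series
\eqref{eq:series} vanishes when some $\phi_j$ is an identity.  Together
with the values on vertices, this is strict unitality.

For smoothness, take a plot $S\times\Delta^k\to M$.  We may assume that
$S$ is a ball and trivialize the bundles over $S\times\Delta^k$.  The
$\omega_j$ and $\eta_j$ are then smooth maps from $S$ to Banach spaces
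of continuous matrix-valued forms on $\Delta^k$.  The derivative of
$\Theta_k$ is bounded and the inner domain of integration has volume
$1/N!$.  Thus a term of length $N$ in \eqref{eq:series} is an $N$-linear
map of norm at most $c^N/N!$, with $c$ independent of $N$.  There are
$\binom Nn\leq2^N$ such terms.  So \eqref{eq:series} is a power series
in $(\omega_j,\eta_j)$ with infinite radius of convergence, and its
value is smooth on $S$.
\end{proof}

This functor is $\RH_{\mathrm{raw}}$, and its composite with the germ
functor is $\RH_{\mathrm{shHom}}$.  We write $\RH$ for either when the
target is clear.  Formula \eqref{eq:series} is not used again.

\section{Local reconstruction and quasi-full faithfulness}

A \emph{star-shaped foliated box}, or briefly a \emph{box}, is a product
$B=P\times T$ with leaves $P\times\{t\}$, where $T$ is an open ball and
$P$ is an open subset of a Euclidean space, star-shaped about a point
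$p_0$.  Give $T$ the zero foliation and consider the foliated maps
\[
 r(p,t)=t,\qquad i(t)=(p_0,t).
\]
Then $ri=\id$.  Let $(f,g)$ be either $(\id,ir)$ or $(ir,\id)$.  In both
cases $H_s=(1-s)f+sg$, for $0\leq s\leq1$, is a homotopy of maps
$B\to B$ that moves points within their leaves.

\subsection{Contracting cohesive modules}

\begin{lem}\label{lem:source}
The dg functor $r^*:\Ch(T)\to\CP(B)$ is a quasi-equivalence.
\end{lem}

\begin{proof}
For $C,C'\in\Ch(T)$, the complex $\Hom(r^*C,r^*C')$ consists of smooth
families, indexed by $t\in T$, of forms on $P$ with values in the
complex $\Hom(C_t,C'_t)$.  The radial homotopy operator of the
Poincar\'e lemma preserves smoothness in $t$ and is a homotopy between
$\id$ and $r^*i^*$.  As $i^*r^*=\id$, the functor $r^*$ is quasi-fully
faithful.

Let $(E,\EE)\in\CP(B)$.  Since $B$ is contractible, we may trivialize
$E$ and write $\EE=d_\CF+\omega$, where $d_\CF\omega+\omega^2=0$.  Take
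$(f,g)=(\id,ir)$, and on $B\times[0,1]$ write
$H^*\omega=\omega_s+ds\,\beta_s$.  Then $\omega_0=\omega$,
$\omega_1=r^*i^*\omega$, and $\beta_s$ has total degree zero.  The
$ds$-component of the flatness equation for $H^*\omega$ is
\[
 \partial_s\omega_s=d_\CF\beta_s+\omega_s\beta_s-\beta_s\omega_s.
\]
Solve $\partial_su_s=-\beta_su_s$ with $u_0=\id$.  At each point of $B$
this is a linear ordinary differential equation in a finite-dimensional
algebra, so $u_s$ exists on $[0,1]$ and is smooth and invertible.  The
form
\[
 z_s=d_\CF u_s+\omega_su_s-u_s\omega_0
\]
satisfies $z_0=0$ and $\partial_sz_s=-\beta_sz_s$.  Hence $z_1=0$, which
says that $u_1:E\to r^*i^*E$ is a closed isomorphism.
\end{proof}

\subsection{Contracting local systems}

The prism over a foliated $n$-simplex $\sigma$ in $B$ consists of the
foliated $(n+1)$-simplices $h_0\sigma,\ldots,h_n\sigma$ given in
barycentric coordinates by
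\[
 h_j\sigma(\lambda)=H_{\lambda_{j+1}+\cdots+\lambda_{n+1}}
 \bigl(\sigma(\lambda_0,\ldots,\lambda_j+\lambda_{j+1},\ldots,
 \lambda_{n+1})\bigr).
\]
The first vertex of $h_j\sigma$ is $f\sigma(v_0)$ and the last is
$g\sigma(v_n)$, and $h_j$ sends plots to plots.  So for a cochain $a$
from $V$ to $W$, the formula
\[
 (Ka)(\sigma)=(-1)^{|a|-1}\sum_{j=0}^n(-1)^ja(h_j\sigma)
\]
defines a cochain of degree $|a|-1$ from $g^*V$ to $f^*W$.  If $\sigma$
is degenerate, every $h_j\sigma$ is degenerate of dimension at least
two.  Thus $Ka$ is normalized when $a$ is normalized, and also when
$a=F_V$.

\begin{lem}[Prism identities]\label{lem:prism}
For all composable cochains $a$ and $b$,
\[
 K\delta a=-\delta Ka,\qquad
 K(ab)=(Ka)(g^*b)+(-1)^{|a|}(f^*a)(Kb).
\]
\end{lem}

\begin{proof}
On an $n$-simplex $\sigma$,
\begin{align*}
 (K\delta a)(\sigma)&=\sum_{j=0}^{n}\sum_{k=1}^{n}
 (-1)^{j+k}a(d_kh_j\sigma),\\
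 (\delta Ka)(\sigma)&=\sum_{j=0}^{n-1}\sum_{k=1}^{n-1}
 (-1)^{j+k}a(h_jd_k\sigma).
\end{align*}
In the first sum the terms with $j=k$ and $j=k-1$ cancel, since
$d_kh_k=d_kh_{k-1}$.  The relations $d_kh_j=h_{j-1}d_k$ for $k<j$ and
$d_kh_j=h_jd_{k-1}$ for $k>j+1$ match the remaining terms with the
negatives of those in the second sum.

The terms of $K(ab)(\sigma)$ come from cutting $h_j\sigma$ at its $l$th
vertex, and they carry the sign $(-1)^{|a|+|b|-1+j+l|b|}$.  If $l>j$,
the front and back faces are $h_j(\sigma[0,l-1])$ and $g\sigma[l-1,n]$.
These are the terms of $(Ka)(g^*b)$, with the same signs.  If $l\leq j$,
the faces are $f\sigma[0,l]$ and $h_{j-l}(\sigma[l,n])$.  These are the
terms of $(-1)^{|a|}(f^*a)(Kb)$, again with the same signs.
\end{proof}

\begin{lem}\label{lem:target}
The dg functor $r^*:\Ch(T)\to\Lraw(B)$ is a quasi-equivalence.  For each
local system $V$ on $B$ there is a closed degree-zero morphism
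$q_V:r^*i^*V\to V$, invertible in $H^0$, whose vertex part is the
identity along $i(T)$.
\end{lem}

\begin{proof}
For either choice of $(f,g)$, put $q=KF_V:g^*V\to f^*V$.  Applying $K$
to \eqref{eq:mc} and using Lemma~\ref{lem:prism} gives
\[
 -\delta q+q\,(g^*F_V)-(f^*F_V)\,q=0,
\]
that is, $Dq=0$.  The vertex part is $q^0(x)=F_V(\gamma_x)$, where
$\gamma_x(s)=H_s(x)$.  For $x\in i(T)$ this path is constant, so
$q^0(x)=\id$.

Let $\bar q:f^*V\to g^*V$ be the morphism obtained by exchanging $f$ and
$g$.  Its vertex part is $F_V(\bar\gamma_x)$, where $\bar\gamma_x$ is
the reversed path.  The triangle
$\tau_x(\lambda_0,\lambda_1,\lambda_2)=\gamma_x(\lambda_1)$ has edges
$\tau_x[0,1]=\gamma_x$ and $\tau_x[1,2]=\bar\gamma_x$, and its third
edge is constant.  Evaluating \eqref{eq:mc} on it gives
\[
 q^0\bar q^0=\id+d\kappa+\kappa d,\qquad \kappa(x)=F_V(\tau_x),
\]
where $\kappa$ is a smooth endomorphism of $f^*V$ of degree $-1$.  By
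\eqref{eq:vertex} and Lemma~\ref{lem:unipotent}, $q\bar q-D\kappa$ is a
closed isomorphism.  So $q\bar q$ is invertible in $H^0$, and by
symmetry so is $\bar qq$.  Hence $q$ is invertible in $H^0$.  The choice
$(f,g)=(\id,ir)$ gives $q_V$.

Finally, let $V=r^*C$ and $W=r^*C'$.  These objects are fixed by $f^*$
and $g^*$.  Moreover $KF_V=\id$ and $KF_W=\id$, because $r$ is constant
on each $h_j\sigma$.  For a morphism $a:V\to W$, Lemma~\ref{lem:prism}
gives
\begin{align*}
 KDa&=-\delta Ka+g^*a-F_W\,Ka-(-1)^{|a|}(Ka)F_V-f^*a\\
 &=-DKa+g^*a-f^*a.
\end{align*}
Thus $r^*i^*$ is homotopic to the identity of $\Hom(V,W)$.  Since
$i^*r^*=\id$, the functor $r^*$ is quasi-fully faithful.
\end{proof}

\subsection{The local correspondence}

\begin{thm}\label{thm:local}
On a box $B$, the functor $\RH_{\mathrm{raw}}$ is a quasi-equivalence.
A preimage of $V$ is the cohesive module $r^*C$, where $C=i^*V$.
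\end{thm}

\begin{proof}
By Proposition~\ref{prop:functor}(b), integration on $T$ is the identity
on the objects and morphisms of $\Ch(T)$.  By
Proposition~\ref{prop:functor}(a), it follows that
\begin{equation}\label{eq:triangle}
 \RH(r^*C)=r^*C,\qquad \RH_1(r^*\phi)=r^*\phi.
\end{equation}
Both functors $r^*$ are equivalences of graded cohomology categories, by
Lemmas~\ref{lem:source} and~\ref{lem:target}.  Therefore so is $\RH$.
The last assertion follows from \eqref{eq:triangle} and the morphism
$q_V$.
\end{proof}

\begin{cor}[Quasi-full faithfulness]\label{cor:qff}
On every foliated manifold $M$, the functor $\RH_{\mathrm{shHom}}$ is
quasi-fully faithful.
\end{cor}

\begin{proof}
Fix $E,E'\in\CP(M)$.  By Proposition~\ref{prop:functor}(a), $\RH_1$ is a
map from the sheaf of complexes $\Omega_\CF(-;\Hom(E,E'))$ to the raw
Hom presheaf.  It is a quasi-isomorphism on every box in $M$.  Boxes
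form a basis and filtered colimits are exact, so
\[
 \RH_1:\Omega_\CF(-;\Hom(E,E'))\longrightarrow\CH_{\RH(E),\RH(E')}
\]
is a quasi-isomorphism on stalks.  Both complexes are bounded below,
because $E$ and $E'$ are bounded.  Their terms are sheaves of
$C^\infty_M$-modules, hence fine and acyclic for global sections.  A
stalkwise quasi-isomorphism between bounded-below complexes of acyclic
sheaves is a quasi-isomorphism on global sections
\cite[Chapter II, \S\S3--4]{God58}.
\end{proof}

\section{Global reconstruction}

Fix a local system $V$ on $M$.  In this section, morphisms of local
systems are taken in $\Lsh$.

\begin{defn}
A \emph{model} over an open set $U\subset M$ is a pair $(\EE,q)$, where
$\EE$ is a flat $\Z$-connection on the graded bundle $V|_U$ and
\[
 q:\RH(V|_U,\EE)\longrightarrow V|_U
\]
is a closed degree-zero morphism with $q^0=\id$.
\end{defn}

By Lemma~\ref{lem:unipotent}, $q$ is an isomorphism.  By
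\eqref{eq:vertex}, the module $(V|_U,\EE)$ has the same underlying
complex as $V|_U$.  \emph{Models form a sheaf of sets on $M$.}  Indeed,
$\Z$-connections on a fixed bundle glue, $q$ is a section of the fixed
graded sheaf $\CH_{V,V}$, and the equations $\EE^2=0$, $Dq=0$, $q^0=\id$
are local by Proposition~\ref{prop:functor}(a).

\begin{lem}[Local existence]\label{lem:exist}
Every point $x\in M$ has a neighborhood over which a model exists.
\end{lem}

\begin{proof}
Choose a box with $x\in i(T)$, and let $(E,\EE')$ be the cohesive module
$r^*C$, where $C=i^*V$.  Lemma~\ref{lem:target} and \eqref{eq:triangle}
give a closed morphism $q_V:\RH(E,\EE')\to V$ with $q_V^0(x)=\id$.  On a
neighborhood $U$ of $x$, the bundle map $q_V^0$ has an inverse
$u:V|_U\to E|_U$.  Put $\EE=u^{-1}\EE'u$.  Then
$u:(V|_U,\EE)\to(E|_U,\EE')$ is closed, and $(\EE,\,q_V\RH_1(u))$ is a
model over $U$.
\end{proof}

\begin{lem}[Extension]\label{lem:extend}
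Let $(\EE,q)$ and $(\EE',q')$ be models over $U$ and $U'$, and let
$Z\subset U$ be compact.  There are an open set $O$ with
$Z\subset O\subset U$ and a model over $O\cup U'$ that equals $(\EE,q)$
on $O$.
\end{lem}

\begin{proof}
Apply Corollary~\ref{cor:qff} on $U\cap U'$ to the closed morphism
$(q')^{-1}q$.  We obtain a closed degree-zero morphism
$u:(V,\EE)\to(V,\EE')$ and a morphism $b$ of degree $-1$ such that
\begin{equation}\label{eq:compare}
 q=q'\bigl(\RH_1(u)+Db\bigr)\qquad\text{on }U\cap U'.
\end{equation}
View the bundle map $b^0$ as a morphism of cohesive modules, and replace
$(u,b)$ by $\bigl(u+D(b^0),\,b-\RH_1(b^0)\bigr)$.  This preserves
\eqref{eq:compare}, since $\RH_1$ is a chain map, and it makes $b^0=0$.
Taking vertex parts in \eqref{eq:compare} now gives $u^0=\id$.

Choose $\rho\in C^\infty(M)$, supported in $U$ and equal to $1$ on an
open set $O\supset Z$.  Extend $\rho(u-\id)$ and $\rho b$ by zero to
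$U'$.  The element $\hat u=\id+\rho(u-\id)$ has vertex part $\id$, so it
is invertible by Lemma~\ref{lem:unipotent}.  Put
\[
 \EE''=\hat u^{-1}\EE'\hat u.
\]
This is a flat $\Z$-connection on $V|_{U'}$, and
$\hat u:(V,\EE'')\to(V,\EE')$ is closed.  View $\rho b$ as a morphism
$\RH(V,\EE'')\to\RH(V,\EE')$, and put
\[
 q''=q'\bigl(\RH_1(\hat u)+D(\rho b)\bigr).
\]
Then $q''$ is closed with vertex part $\id$, so $(\EE'',q'')$ is a model
over $U'$.

On $O\cap U'$ we have $\hat u=u$ and $\rho b=b$.  There $\EE''=\EE$
because $u$ is closed, and then $q''=q$ by \eqref{eq:compare}.  Hence
$(\EE,q)|_O$ and $(\EE'',q'')$ glue to a model over $O\cup U'$.
\end{proof}

\begin{thm}\label{thm:global}
Every local system on $M$ has a model over $M$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:exist} and second countability, there are compact sets
$Z_1,Z_2,\ldots$ whose interiors cover $M$, with each $Z_n$ contained in
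an open set $U_n$ that carries a model.  Let $m_1$ be a model over
$U_1$.  Given a model $m_n$ near $Z_1\cup\cdots\cup Z_n$, apply
Lemma~\ref{lem:extend} to this compact set and to $U'=U_{n+1}$.  The
result is a model $m_{n+1}$ near $Z_1\cup\cdots\cup Z_{n+1}$ that agrees
with $m_n$ near $Z_1\cup\cdots\cup Z_n$.  The restrictions of the $m_n$
to the interiors of the $Z_n$ therefore agree on overlaps, and they glue
to a model over $M$.
\end{proof}

\section{Infinity-categorical formulation}

The $A_\infty$ nerve is a functor from strictly unital $A_\infty$
categories and functors to infinity-categories \cite{Fao17}, and it
sends quasi-equivalences to equivalences \cite[Theorem 4.4]{Orn16}.  We
also use that a map of presheaves of spaces on $M$ which is an
equivalence on all stalks is inverted by hypersheafification
\cite[\S6.5]{Lur09}.  The next lemma is the standard consequence for
presheaves of infinity-categories.

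\begin{lem}\label{lem:basis}
A map of $\operatorname{Cat}_\infty$-valued presheaves on $M$ that is an
equivalence on every box becomes an equivalence after
hypersheafification.
\end{lem}

\begin{proof}
Let $j$ be the inclusion of the poset of boxes into that of all open
sets, and let $y$ be the Yoneda embedding.  For an open set $U$, the map
$\operatorname{colim}_{B\subset U}y(B)\to y(U)$ is an equivalence on
each box $B'$.  Indeed, the poset of boxes between $B'$ and $U$ has a
least element if $B'\subset U$, and is empty otherwise.  The map is thus
an equivalence on stalks, so $G(U)\simeq\lim_{B\subset U}G(B)$ for every
hypersheaf of spaces $G$.

The same holds for a $\operatorname{Cat}_\infty$-valued hypersheaf $G$,
as one sees by applying $\operatorname{Map}(\mathcal K,-)$ for all
infinity-categories $\mathcal K$.  So $G$ is the right Kan extension of
$j^*G$, and
$\operatorname{Map}(X,G)\simeq\operatorname{Map}(j^*X,j^*G)$ for every
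presheaf $X$.  The lemma follows from the universal property of
hypersheafification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:functor} provides the functors, and (1) is
Corollary~\ref{cor:qff}.  Together with Theorem~\ref{thm:global}, this
gives (3), and hence the sheafified half of (2).  The raw half of (2) is
Theorem~\ref{thm:local}.  By Proposition~\ref{prop:functor}(a), the
nerve of $\RH_{\mathrm{raw}}$ is a map of presheaves.  It is an
equivalence on boxes by (2), so Lemma~\ref{lem:basis} gives (4).

Regularity and amplitude are conditions on the underlying complex of
bundles, which $\RH$ preserves.  So $\RH$ restricts to the corresponding
full subcategories, and quasi-full faithfulness is inherited.  The
preimage of $V$ in Theorem~\ref{thm:global} has the same underlying
complex as $V$, and the one in Theorem~\ref{thm:local} has the pullback
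of that complex by $ir$.  Both satisfy whichever of the conditions $V$
does.  Thus (2) and (3) hold for these subcategories, and (4) follows as
before.
\end{proof}

\end{document}
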